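\documentclass[a4paper]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We prove Alexandrov's theorem on the Wasserstein space over a closed Riemannian manifold $M$. Let $\m$ be any probability on $\Pc(M)$ that is quasi-invariant under smooth flows. Then every Lipschitz, displacement semiconvex functional has at $\m$-almost every measure a second order Taylor expansion, valid for all smooth vector fields at once and uniform in a Sobolev norm. The proof encodes second differences in a random seminorm and controls this seminorm by Baire category and random signs.

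For the Dirichlet--Ferguson measure and $\dim M\ge2$ the expansion holds for all displacements in $L^p(\mu)$, for every $p>2$. This is sharp in two ways: it fails for $p=2$, and a reference measure for which it holds with $p=\infty$ must be carried by purely atomic measures.

\medskip
\noindent\emph{keywords: Alexandrov's theorem, Wasserstein space, displacement convexity, quasi-invariant measures, Dirichlet--Ferguson measure.}
\end{abstract}

\title[An Alexandrov theorem on Wasserstein space]{An Alexandrov Theorem on $(\Pc(M),\W_2)$ and its Limits for Rough Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, with distance $\rho$ and normalized volume $\vol$. We write $\Pc(M)$ for the probabilities on $M$ and $\W_p$ for the Wasserstein distances. A Borel vector field $\xi$ displaces $\mu\in\Pc(M)$ to
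\[
\mu^\xi:=\big(x\mapsto\exp_x\xi(x)\big)_\#\mu .
\]
We call $F:\Pc(M)\to\R$ \emph{semiconvex} if it is $\W_2$-Lipschitz and, for some $\lambda>0$, any two measures are joined by a $\W_2$-geodesic $(\mu_t)_{t\in[0,1]}$ with
\begin{equation}\label{eq:convex}
F(\mu_t)\le(1-t)F(\mu_0)+tF(\mu_1)+\tfrac\lambda2t(1-t)\W_2^2(\mu_0,\mu_1).
\end{equation}
For $d\ge2$ the Lipschitz property follows from continuity and \eqref{eq:convex}, see Lemma \ref{lem:W1}.

By Alexandrov's theorem \cite{Al39}, a convex function on $\R^n$ has a second order Taylor expansion at almost every point. This fact gives the Monge--Amp\`ere equation its pointwise meaning and underlies the theory of second order viscosity solutions. On $\Pc(M)$, Dello Schiavo \cite{De20} established the first order statement, a Rademacher theorem. To our knowledge the second order problem has remained open. It cannot be solved by passing to a Hilbert space of random variables and quoting a theorem there, because the almost everywhere statement is false on Hilbert space \cite{MaMa99}.

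We solve it in the following form. Given a normed space $E$ of vector fields, we say that $F$ is \emph{twice differentiable at $\mu$ along $E$} if there are a bounded linear form $\ell$ and a bounded symmetric bilinear form $B$ on $E$ with
\[
F(\mu^\xi)=F(\mu)+\ell(\xi)+\tfrac12B(\xi,\xi)+o(\|\xi\|_E^2),\qquad \|\xi\|_E\to0 .
\]
The flow $(\Phi_t^\xi)$ of a $C^1$ vector field acts on $\Pc(M)$ by $T^\xi_t\mu:=(\Phi^\xi_t)_\#\mu$. A Borel probability $\m$ on $\Pc(M)$ is \emph{continuous along $\xi$} if $(T_t^\xi)_\#\m\to\m$ in total variation as $t\to0$. This holds whenever $\m$ is absolutely continuous with respect to a probability that is quasi-invariant under the flow (Lemma \ref{lem:qi}). We write $H^k$ for the Sobolev space of vector fields of order $k$.

\begin{theorem}[Alexandrov theorem on $\Pc(M)$]\label{thm:smooth}
Let $\m$ be continuous along every smooth vector field and let $F$ be semiconvex. Then for $\m$-a.e.\ $\mu$ there is $k<\infty$ such that $F$ is twice differentiable at $\mu$ along $H^k$.

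If $\m$ is continuous along every field in $H^s$ for some $s>d/2+1$, then every $k>s+d/2$ has this property for $\m$-a.e.\ $\mu$.
\end{theorem}

We need neither an integration by parts formula nor bounds on Radon--Nikodym derivatives. Examples of admissible $\m$ are the entropic measure over the circle \cite{vRSt09} and the law of $\Phi_\#\mu_0$, where $\mu_0$ is arbitrary and $\Phi$ is a random diffeomorphism with a left quasi-invariant law such as those of \cite{Sh89}. The theorem applies in particular to the basic nonsmooth functionals of transport theory.

\begin{corollary}\label{cor:W2}
The conclusion of Theorem \ref{thm:smooth} holds for $\W_2^2(\cdot,\nu)$, for every $\nu\in\Pc(M)$. It also holds for every real-valued potential $\inf_\nu\{\W_2^2(\cdot,\nu)-\psi(\nu)\}$.
\end{corollary}

\subsection{Rough displacements and atomic reference measures}\label{sec:intro_rough}

The natural norms for a displacement of $\mu$ are those of $L^p(\mu)$. We now ask when they can replace the Sobolev norms. Consider random measures
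\begin{equation}\label{eq:atomic}
\mu=\sum_{i\ge1}w_i\delta_{x_i},\qquad (x_i)\text{ i.i.d.\ with law }\vol,\text{ independent of the weights }w_i>0 .
\end{equation}
The Dirichlet--Ferguson measure with parameter $\beta>0$ is the law of \eqref{eq:atomic} for $w_i=V_i\prod_{j<i}(1-V_j)$, with $V_j$ i.i.d.\ $\mathrm{Beta}(1,\beta)$ \cite{Se94}. It has full support. Theorem \ref{thm:smooth} does not apply to it, since by the law of large numbers it is singular to its image under any diffeomorphism that changes $\vol$.

\begin{theorem}[Alexandrov theorem along $L^p$]\label{thm:Lp}
Let $d\ge2$ and $p\in(2,\infty]$. Let $\mu$ be as in \eqref{eq:atomic} with $\sum_iw_i^{1/2-1/p}<\infty$ a.s. Then every semiconvex $F$ is a.s.\ twice differentiable at $\mu$ along $L^p(\mu)$. For the Dirichlet--Ferguson measure this holds for every $p>2$.
\end{theorem}

Both the atoms and the restriction $p>2$ are necessary. Say that $\m$ has the \emph{$L^p$-Alexandrov property} if every semiconvex $F$ is twice differentiable at $\mu$ along $L^p(\mu)$ for $\m$-a.e.\ $\mu$. This property becomes weaker as $p$ increases.

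\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\m$ be a Borel probability on $\Pc(M)$.
\begin{enumerate}
\item If $\m$ has the $L^\infty$-Alexandrov property, then $\m$-a.e.\ $\mu$ is purely atomic.
\item If $\m$ has the $L^2$-Alexandrov property, then $\m$-a.e.\ $\mu$ has finite support.
\end{enumerate}
\end{theorem}

Thus for reference measures carried by diffuse $\mu$, some regularity of the displacements, as in Theorem \ref{thm:smooth}, cannot be dispensed with.

\subsection{Convexity on the lift and a second order seminorm}

After adding a quadratic term, $\xi\mapsto F(\mu^\xi)$ agrees near $0$ with a convex function $f_\mu$ on a linear space of vector fields. Convexity implies that
\[
N_\mu(\xi):=\sup_{t\neq0}\frac{\sqrt{f_\mu(t\xi)+f_\mu(-t\xi)-2f_\mu(0)}}{|t|}
\]
is a seminorm, possibly infinite. For a fixed $\xi$, one-dimensional calculus shows $N_\mu(\xi)<\infty$ almost everywhere. Subadditivity then lets us pass from one direction to all directions.

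A second difficulty is that flows do not commute. Finitely many of them generate no finite-dimensional group on which the classical theorem could be applied. We apply it to a composition of flows instead. This gives expansions along slightly wrong directions, and $N_\mu$ controls the error.

\subsection{Related literature}

Closest to this work is the Rademacher theorem of \cite{De20}, whose hypotheses include quasi-invariance under smooth flows. Emami and Pass \cite{EmPa25} used it to solve a Monge problem on $\Pc(M)$. Further first order results, for laws of random measures on Hilbert spaces, are due to Pinzi and Savar\'e \cite{PiSa25}. The Dirichlet--Ferguson measure was developed as a reference measure on $\Pc(M)$ in \cite{De22}.

In linear spaces, the second order theory of convex functions was studied by Borwein and Noll \cite{BoNo94}. Matou\v sek and Matou\v skov\'a \cite{MaMa99} constructed a norm on Hilbert space that is Fr\'echet differentiable only on an Aronszajn null set. Wang \cite{Wa26} recently proved that continuous convex functions on separable Hilbert spaces are twice G\^ateaux differentiable on a dense set. Bogachev and Goldys \cite{BoGo05} studied second derivatives of convex functions on linear spaces with a measure. None of these gives an almost everywhere Taylor expansion on $\Pc(M)$.

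Three of our tools are borrowed. Lifting functionals of measures to functions of displacements is the idea of Lions, see \cite{CaDe18}. The passage from geodesic convexity to convexity along particle trajectories that avoid collisions is due, in Euclidean space, to Cavagnari, Savar\'e and Sodini \cite{CaSaSo23}, see also Parker \cite{Pa24}. Proposition \ref{prop:bound} combines Banach's continuity principle with a randomization familiar from the theorems of Minlos and Stein.

We do not treat functionals that are only lower semicontinuous, such as the entropy. Nor do we characterize the reference measures for which the conclusion of Theorem \ref{thm:smooth} holds.

\subsection{Organization of the paper}

Section \ref{sec:traj} derives convexity along particle trajectories from \eqref{eq:convex}.

Section \ref{sec:convex} gives a criterion for second order expansions of convex functions.

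Section \ref{sec:smooth} proves Theorem \ref{thm:smooth} and Corollary \ref{cor:W2}.

Sections \ref{sec:atomic} and \ref{sec:failure} prove Theorems \ref{thm:Lp} and \ref{thm:sharp}. Two auxiliary facts are placed in the appendix.

\section{Convexity along particle trajectories}\label{sec:traj}

Here we extend \eqref{eq:convex} to curves of measures that are not geodesics.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{For a continuous function $g$ on an interval, $g''\ge-c$ means that $g(t)+ct^2/2$ is convex. We write $L$ for the $\W_2$-Lipschitz constant of $F$. Constants $C$ may depend on $M$ and $F$, but never on $\mu$.}}

\begin{lemma}\label{lem:geod}
Let $F$ be continuous and satisfy \eqref{eq:convex}. Let $w_1,\dots,w_n>0$ sum to $1$, and let $\gamma_1,\dots,\gamma_n$ be constant speed geodesics in $M$. Assume that $d\ge 2$, or that no two of the geodesics are at the same point at the same time. Then $g(t):=F(\sum_iw_i\delta_{\gamma_i(t)})$ satisfies $g''\ge-\lambda\sum_iw_i|\dot\gamma_i|^2$.
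\end{lemma}

\begin{proof}
Suppose first that there is no collision. Fix a time and let $\delta>0$ be the least distance between the particles at that time. Let $(y_i)$ and $(z_i)$ be the positions at two nearby times, so that each particle has moved by at most $r\ll\delta$. A coupling $\pi$ of $\sum w_i\delta_{y_i}$ and $\sum w_i\delta_{z_i}$ has quadratic cost at least
\[
\sum_iw_i\rho^2(y_i,z_i)+\big((\delta-2r)^2-4r^2\big)\sum_{i\ne j}\pi_{ij}.
\]
So the diagonal coupling is the only optimal one. Wasserstein geodesics are displacement interpolations \cite[Corollary 7.22]{Vi09}. For small $r$ our curve is therefore the only geodesic between these two measures. Hence \eqref{eq:convex} holds on all short subintervals, and convexity is a local property.

Now let $d\ge2$. The initial data in $TM^n$ that lead to a collision form a finite union of smooth images of manifolds of dimension $2nd-d+1<2nd$. They are thus a null set, and the claim follows from the continuity of $F$.
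\end{proof}

\begin{lemma}\label{lem:W1}
Let $d\ge2$, and let $F$ be continuous and satisfy \eqref{eq:convex}. Then $F$ is $\W_1$-Lipschitz with constant $L_1:=2\lambda\diam M$.
\end{lemma}

\begin{proof}
Regard $F(\sum_iw_i\delta_{x_i})$ as a function $u$ of one position $x_i$, and put $\kappa=\lambda w_i$. Along any complete unit speed geodesic, $g=u\circ\gamma$ satisfies $g''\ge-\kappa$. If $a$ is a one-sided derivative of $g$ at $t_0$, then $g(t_0+t)\ge g(t_0)+at-\kappa t^2/2$ for all $t\in\R$. Hence $a^2\le2\kappa\operatorname{osc}u$. So $u$ is Lipschitz and
\[
\operatorname{Lip}(u)^2\le2\kappa\operatorname{Lip}(u)\diam M ,
\]
that is, $\operatorname{Lip}(u)\le L_1w_i$. Moving one particle at a time proves the claim for empirical measures with equally many atoms. Continuity gives the general case.
\end{proof}

\begin{proposition}\label{prop:traj}
Let $F$ be semiconvex.
\begin{enumerate}
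\item Let $X_t$ be homeomorphisms of $M$ such that all curves $t\mapsto X_t(x)$ are $C^2$, with speed at most $V$ and covariant acceleration at most $A$. Then for every $\mu$, the function $g(t)=F((X_t)_\#\mu)$ satisfies $g''\ge-\lambda V^2-LA$.
\item Let $d\ge2$ and let $(w_i)_{i\ge1}$ be a probability vector. Let $x_i(t)$ be $C^2$ curves with speed at most $V_i$ and acceleration at most $A_i$. Then $g(t)=F(\sum_iw_i\delta_{x_i(t)})$ satisfies $g''\ge-\sum_iw_i(\lambda V_i^2+L_1A_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Convexity passes to pointwise limits. So in both cases it suffices to treat finitely many particles $x_i(t)$, and in case (1) these never collide. Fix $t$ and put $\gamma_i(h)=\exp_{x_i(t)}(h\dot x_i(t))$. Then
\[
\rho(x_i(t+h),\gamma_i(h))\le A_ih^2/2+o(h^2),
\]
where $A_i=A$ in case (1). Apply Lemma \ref{lem:geod} to the $\gamma_i$ for small $|h|$. Then use the Lipschitz bound for $\W_2$ in case (1) and for $\W_1$ in case (2). This gives
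\[
\liminf_{h\to0}h^{-2}\big(g(t+h)+g(t-h)-2g(t)\big)\ge-c,
\]
with $c$ the asserted constant. A continuous function with this property at every $t$ satisfies $g''\ge-c$, by Schwarz's criterion.
\end{proof}

\section{Second order expansions of convex functions}\label{sec:convex}

This section is purely linear. Let $f$ be a continuous convex function on a Banach space $E$. Fix a subgradient $\ell\in E^*$ of $f$ at $0$ and put
\[
R(\xi):=f(\xi)-f(0)-\ell(\xi),\qquad S(\xi):=f(\xi)+f(-\xi)-2f(0),\qquad N(\xi):=\sup_{t\ne0}\frac{\sqrt{S(t\xi)}}{|t|}.
\]

\begin{lemma}\label{lem:seminorm}
The map $N:E\to[0,\infty]$ is a lower semicontinuous seminorm, and $0\le R\le N^2$.
\end{lemma}

\begin{proof}
Homogeneity and lower semicontinuity are clear. Suppose $N(\xi)<a$ and $N(\eta)<b$. Since $S$ is convex,
\[
S(t(\xi+\eta))\le\tfrac a{a+b}S\big(t\tfrac{a+b}a\xi\big)+\tfrac b{a+b}S\big(t\tfrac{a+b}b\eta\big)\le t^2(a+b)^2 .
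\]
Finally $R\ge0$ and $R(\xi)+R(-\xi)=S(\xi)\le N(\xi)^2$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(E',\|\cdot\|)$ be a normed space continuously embedded in $E$. Let $P_n:E'\to E'$ be linear maps of finite rank and norm at most $1$. Assume that
\begin{enumerate}
\item $N(\xi-P_n\xi)\le\eps_n\|\xi\|$ for all $\xi\in E'$, where $\eps_n\to0$;
\item the restriction of $f$ to each space $P_nE'$ has a second order Taylor expansion at $0$.
\end{enumerate}
Then $R(\xi)=Q(\xi)+o(\|\xi\|^2)$ on $E'$ for a bounded quadratic form $Q$.
\end{proposition}

\begin{proof}
We may assume $0<\eps_n\le1/2$. As $R\ge0=R(0)$, assumption (2) says that $R(h)=Q_n(h)+o(\|h\|^2)$ on $P_nE'$, for a quadratic form $Q_n\ge0$. Write $\xi=h+\tau$ with $h=P_n\xi$, and let $a=\eps_n$. Convexity gives
\[
R(\xi)\le(1-a)R\big(\tfrac h{1-a}\big)+aR\big(\tfrac\tau a\big),\qquad
R((1-a)h)\le(1-a)R(\xi)+aR\big(-\tfrac{1-a}a\tau\big).
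\]
By (1) and Lemma \ref{lem:seminorm} we obtain, for fixed $n$ and $\xi\to0$,
\[
(1-\eps_n)Q_n(h)-\eps_n\|\xi\|^2-o(\|\xi\|^2)\le R(\xi)\le\frac{Q_n(h)}{1-\eps_n}+\eps_n\|\xi\|^2+o(\|\xi\|^2).
\]
The case $n=1$ shows that $R\le c\|\cdot\|^2$ near $0$ for some $c$. Hence $Q_n\le c\|\cdot\|^2$ for every $n$, and
\[
\limsup_{\xi\to0}\frac{|R(\xi)-Q_n(P_n\xi)|}{\|\xi\|^2}\le(2c+1)\eps_n .
\]
By homogeneity the forms $Q_n\circ P_n$ are uniformly Cauchy on the unit ball. Their limit is the required $Q$.
\end{proof}

We will also use a standard extension. If $f^0$ is convex and $L'$-Lipschitz on a convex set $U\subseteq E$, then
\begin{equation}\label{eq:ext}
f(\xi):=\inf_{\eta\in U}\{f^0(\eta)+L'\|\xi-\eta\|_E\}
\end{equation}
is convex and $L'$-Lipschitz on $E$, and it agrees with $f^0$ on $U$.

\section{Alexandrov's theorem along smooth vector fields}\label{sec:smooth}

Let $(e_j)$ be an $L^2(\vol)$-orthonormal basis of smooth eigenfields of $1+\nabla^*\nabla$, with eigenvalues $\gamma_j^2\nearrow\infty$. We norm $H^k$ by $\|\sum a_je_j\|_k^2=\sum\gamma_j^{2k}a_j^2$. By Weyl's law, $\sum_j\gamma_j^{-2\sigma}<\infty$ for $\sigma>d/2$. Let $P_n$ be the orthogonal projection onto $V_n:=\operatorname{span}(e_1,\dots,e_n)$.

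\medskip
\noindent\fbox{\parbox{0.97\textwidth}{In this section $s>d/2+1$ is fixed, so that $H^s\subseteq C^1$. The space $\X$ is either $H^s$ or the Fr\'echet space of smooth vector fields, and $\m$ is continuous along every $\xi\in\X$.}}

\subsection{The convex lift}

Choose a ball $U$ around $0$ in $H^s$ so small that $|\xi|\le1$ and $\exp\xi$ is a diffeomorphism for all $\xi\in U$. As long as $\xi+t\eta\in U$, the curves $t\mapsto\exp_x(\xi(x)+t\eta(x))$ have speed at most $C\|\eta\|_s$ and acceleration at most $C\|\eta\|_s^2$. By Proposition \ref{prop:traj}(1) there are constants $\Lambda$ and $L'$, independent of $\mu$, such that
\[
f^0_\mu(\xi):=F(\mu^\xi)+\Lambda\|\xi\|_s^2
\]
is convex and $L'$-Lipschitz on $U$. Let $f_\mu$ be its extension \eqref{eq:ext} to $E=H^s$. It is jointly continuous in $(\mu,\xi)$, because the maps $\exp\xi$, $\xi\in U$, are uniformly Lipschitz.

Let $R_\mu,S_\mu,N_\mu$ be the objects of Section \ref{sec:convex} for $f_\mu$. For $k\ge s$ put
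\[
K_k(\mu):=\sup_{\xi\in H^k\setminus\{0\}}\frac{\sqrt{S_\mu(\xi)}}{\|\xi\|_k}=\sup_{\|\xi\|_k\le 1}N_\mu(\xi).
\]
Both $K_k$ and $\mu\mapsto N_\mu(\xi)$ are Borel functions.

The hypothesis on $\m$ enters only through the next lemma.

\begin{lemma}\label{lem:null}
Let $\xi_1,\dots,\xi_n\in\X$ and $\Psi_t:=\Phi^{\xi_n}_{t_n}\circ\dots\circ\Phi^{\xi_1}_{t_1}$ for $t\in\R^n$. Let $A\subseteq\Pc(M)$ be Borel and $r>0$. If the set $\{|t|<r:(\Psi_t)_\#\mu\in A\}$ is Lebesgue null for every $\mu$, then $\m(A)=0$.
\end{lemma}

\begin{proof}
Let $\m_t$ be the image of $\m$ under $\mu\mapsto(\Psi_t)_\#\mu$. By Fubini's theorem, $\m_t(A)=0$ for a.e.\ $|t|<r$. Push-forwards do not increase total variation, so
\[
\|\m_t-\m\|_{TV}\le\sum_j\|(T^{\xi_j}_{t_j})_\#\m-\m\|_{TV}\to0\qquad\text{as }t\to0.\qedhere
\]
\end{proof}

\subsection{A quadratic bound in all directions}

\begin{lemma}\label{lem:onedir}
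For every $\xi\in\X$ we have $N_\mu(\xi)<\infty$ for $\m$-a.e.\ $\mu$.
\end{lemma}

\begin{proof}
Fix $\mu$. The flow lines of $\xi$ have bounded acceleration $\nabla_\xi\xi$. By Proposition \ref{prop:traj}(1), $g(t)=F(T_t^\xi\mu)$ satisfies $g''\ge-c$ for some $c$. So for a.e.\ $t$,
\[
g(t+h)+g(t-h)-2g(t)=O(h^2).
\]
For such $t$ put $\nu=T^\xi_t\mu$. Since $\W_2(T^\xi_h\nu,\nu^{h\xi})=O(h^2)$, we get $S_\nu(h\xi)=O(h^2)$ as $h\to0$. For all $h$ we have $S_\nu(h\xi)\le2L'|h|\|\xi\|_s$. Hence $N_\nu(\xi)<\infty$. Now apply Lemma \ref{lem:null} with $n=1$.
\end{proof}

\begin{proposition}\label{prop:bound}
For $\m$-a.e.\ $\mu$ there is $k$ with $K_k(\mu)<\infty$. If $\X=H^s$, then $K_k<\infty$ $\m$-a.e.\ for every $k>s+d/2$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. The sets
\[
C_j:=\{\xi\in\X:\m(\{\mu:N_\mu(\xi)>j\})\le\eps\},\qquad j\in\mathbb N,
\]
cover $\X$ by Lemma \ref{lem:onedir}. They are closed, by Fatou's lemma and the lower semicontinuity of $N_\mu$. By Baire's theorem some $C_j$ contains a set $\xi_0+\{\xi\in\X:\|\xi\|_r\le\delta\}$ with $\delta>0$ and $r\ge s$. If $\X=H^s$ we can take $r=s$. Since $N_\mu(\xi)\le N_\mu(\xi_0+\xi)+N_\mu(\xi_0)$, we get with $c=2j/\delta$
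\begin{equation}\label{eq:banach}
\m(\{\mu:N_\mu(\xi)>c\|\xi\|_r\})\le2\eps\qquad\text{for all }\xi\in\X .
\end{equation}

Let $k>r+d/2$. The fields $u_j:=\gamma_j^{-k}e_j$ are orthonormal in $H^k$. Take independent uniform signs $\sigma_j$ and put $\zeta_n:=\sum_{j\le n}\sigma_ju_j$. Whatever the signs,
\[
\|\zeta_n\|_r\le b:=\Big(\sum_j\gamma_j^{2r-2k}\Big)^{1/2}<\infty .
\]
Let $A_n$ be the set of those $\mu$ for which $N_\mu$ is finite on $V_n$ and $\mathbb P(N_\mu(\zeta_n)>cb)<3/16$. Lemma \ref{lem:onedir}, \eqref{eq:banach} and Markov's inequality give $\m(A_n)\ge1-11\eps$.

Let $\mu\in A_n$ and $\xi\in V_n$. By Hahn--Banach there is a linear form $\varphi$ on $V_n$ with $|\varphi|\le N_\mu$ and $\varphi(\xi)=N_\mu(\xi)$. Put $v^2=\sum_{j\le n}\varphi(u_j)^2$. Then $\E\varphi(\zeta_n)^2=v^2$ and $\E\varphi(\zeta_n)^4\le3v^4$. The Paley--Zygmund inequality yields
\[
\mathbb P(|\varphi(\zeta_n)|\ge v/2)\ge3/16 .
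\]
As $\mu\in A_n$, this forces $v\le2cb$. Therefore $N_\mu(\xi)\le v\|\xi\|_k\le2cb\|\xi\|_k$.

The sets $\{\mu:N_\mu\le2cb\|\cdot\|_k\text{ on }V_n\}$ decrease in $n$ and contain $A_n$. Their intersection thus has measure at least $1-11\eps$. On it, lower semicontinuity gives $K_k\le2cb$. Since $\eps$ was arbitrary, both claims follow.
\end{proof}

\subsection{Expansions on finite-dimensional subspaces}

\begin{proposition}\label{prop:finite}
Fix $n$ and $k\ge s$. For $\m$-a.e.\ $\mu$ with $K_k(\mu)<\infty$, the restriction of $f_\mu$ to $V_n$ has a second order Taylor expansion at $0$.
\end{proposition}

\begin{proof}
Suppose $K=K_k(\mu)<\infty$. Then $0\le R_\mu\le K^2\|\cdot\|_k^2$. So on $H^k$ the subgradient $\ell_\mu$ equals the directional derivative of $f_\mu$, and $\mu\mapsto R_\mu(\xi)$ is Borel. The convex function $R_\mu$ is bounded by $4K^2q^2$ on the ball of radius $2q$, whence
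\begin{equation}\label{eq:lip}
|R_\mu(\xi)-R_\mu(\eta)|\le4K^2q\|\xi-\eta\|_k\qquad\text{if }\|\xi\|_k,\|\eta\|_k\le q .
\end{equation}
For $a\in\R^n$ write $J_0a=\sum_ja_je_j$. On $\{K_k<\infty\}$ define
\[
D(\mu):=\inf_Q\limsup_{a\to0}\frac{|R_\mu(J_0a)-Q(a)|}{|a|^2},
\]
where $Q$ ranges over the quadratic forms on $\R^n$. Restricting $Q$ and $a$ to rational values shows that $D$ is Borel. If $D(\mu)=0$, then a minimizing sequence of forms is Cauchy and its limit gives the expansion. So it suffices to show, for all $\delta,\kappa>0$, that $A:=\{K_k\le\kappa,\ D>\delta\}$ is $\m$-null.

Let $\Psi_t=\Phi^{e_n}_{t_n}\circ\dots\circ\Phi^{e_1}_{t_1}$ for $|t|<1$. For small $|a|$, the identity
\[
\Psi_{t+a}\circ\Psi_t^{-1}=\exp\zeta_t(a)
\]
defines a small vector field $\zeta_t(a)$, smooth in $t$, $a$ and the base point. Here $\zeta_t(0)=0$. Its derivative $J_t$ at $a=0$ is smooth in $t$ and equals $J_0$ for $t=0$. Hence, with a constant $c$ depending only on $M$, $n$ and $k$,
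\begin{equation}\label{eq:tilt}
\|\zeta_t(a)-J_0a\|_k\le c|a|(|t|+|a|).
\end{equation}

Fix any $\mu$ and put $g(t)=F((\Psi_t)_\#\mu)$. Proposition \ref{prop:traj}(1), applied along segments, shows that $g+c_1|t|^2$ is convex on the unit ball of $\R^n$ for some $c_1$. By the classical Alexandrov theorem, $g$ has a second order expansion at a.e.\ $t$. Take such a $t$ and suppose that $\nu=(\Psi_t)_\#\mu$ satisfies $K_k(\nu)\le\kappa$. For small $a$,
\[
R_\nu(\zeta_t(a))=g(t+a)+\Lambda\|\zeta_t(a)\|_s^2-f_\nu(0)-\ell_\nu(\zeta_t(a)).
\]
The right side has a second order expansion at $a=0$, and the left side is $O(|a|^2)$. So both equal $Q(a)+o(|a|^2)$ for a quadratic form $Q$. Now \eqref{eq:lip} and \eqref{eq:tilt} give
\[
D(\nu)\le c_2\kappa^2|t|,
\]
with $c_2$ depending only on $M$, $n$ and $k$. Thus $(\Psi_t)_\#\mu\notin A$ for a.e.\ $t$ with $|t|<\min\{1,\delta/(c_2\kappa^2)\}$. Lemma \ref{lem:null} gives $\m(A)=0$.
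\end{proof}

\subsection{Proofs of Theorem \ref{thm:smooth} and Corollary \ref{cor:W2}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Propositions \ref{prop:bound} and \ref{prop:finite}, for $\m$-a.e.\ $\mu$ there is a rational $k'\ge s$ such that $K_{k'}(\mu)<\infty$ and $f_\mu$ has a second order expansion on every $V_n$. If $\X=H^s$, every rational $k'>s+d/2$ will do. For $k>k'$,
\[
N_\mu(\xi-P_n\xi)\le K_{k'}(\mu)\,\gamma_{n+1}^{k'-k}\,\|\xi\|_k .
\]
So Proposition \ref{prop:criterion} applies with $E'=H^k$. Near $0$ we have $F(\mu^\xi)=f_\mu(\xi)-\Lambda\|\xi\|_s^2$, and the last term is a bounded quadratic form on $H^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W2}]
By Lemma \ref{lem:semiconcave}, the negatives of these functionals are semiconvex.
\end{proof}

\section{Alexandrov's theorem for atomic reference measures}\label{sec:atomic}

We turn to Theorem \ref{thm:Lp}, so $d\ge2$. The criterion of Proposition \ref{prop:criterion} will be applied with $P_n$ the restriction of a field to the first $n$ atoms. The positions in \eqref{eq:atomic} are a.s.\ distinct, so a field in $L^1(\mu)$ is a sequence $\xi_i\in T_{x_i}M$. For $v\in T_{x_i}M$ we write $v\mathbf 1_i$ for the field that equals $v$ at $x_i$ and $0$ elsewhere.

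\subsection{The convex lift}

Let $U=\{\xi:|\xi_i|\le1\text{ for all }i\}$. By Proposition \ref{prop:traj}(2) and Lemma \ref{lem:W1}, there are constants $\Lambda$ and $L'$, independent of $\mu$, such that
\[
f^0_\mu(\xi):=F(\mu^\xi)+\Lambda\|\xi\|_{L^2(\mu)}^2
\]
is convex on $U$ and $L'$-Lipschitz there for the norm of $E=L^1(\mu)$. Let $f_\mu$ be the extension \eqref{eq:ext}, with seminorm $N_\mu$.

For $2<p<\infty$ and $\hat\xi=\xi1_{\{|\xi|\le1\}}$, both $\|\xi-\hat\xi\|_{L^1}$ and $\|\xi\|_{L^2}^2-\|\hat\xi\|^2_{L^2}$ are at most $\|\xi\|_{L^p}^p$. Comparing $\xi$ with $\hat\xi\in U$, we find
\begin{equation}\label{eq:trunc}
F(\mu^\xi)=f_\mu(\xi)-\Lambda\|\xi\|_{L^2}^2+O(\|\xi\|_{L^p}^p).
\end{equation}
For $p=\infty$ the same holds near $0$ with no error term.

\subsection{Moving a single atom}

\begin{lemma}\label{lem:atom}
There are random variables $n_i$ with $\E[n_i\,|\,w]\le C\sqrt{w_i}$ such that $N_\mu(v\mathbf 1_i)\le n_i|v|$ for all $v\in T_{x_i}M$.
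\end{lemma}

\begin{proof}
Condition on the weights and on all positions except $x_i$. Then $F(\mu)$ is a function $u$ of $x_i$. For a unit vector $\theta\in T_xM$ put
\[
G(x,\theta):=\sup_{0<h\le1}h^{-2}\big(u(\exp_xh\theta)+u(\exp_x(-h\theta))-2u(x)\big)^+ .
\]
Let $\gamma$ be a unit speed geodesic and $g=u\circ\gamma$. Then $g''\ge-\lambda w_i$ and $|g'|\le L_1w_i$. So $\sigma:=g''+\lambda w_i\,dt$ is a positive measure with $\sigma([-2,2])\le Cw_i$. Moreover
\[
g(t+h)+g(t-h)-2g(t)\le h\,\sigma([t-h,t+h]).
\]
The weak type bound for the Hardy--Littlewood maximal function gives
\[
\big|\{t\in[-1,1]:G(\gamma(t),\dot\gamma(t))>\tau\}\big|\le Cw_i/\tau\qquad\text{for all }\tau>0,
\]
and hence $\int_{-1}^1\sqrt{G(\gamma,\dot\gamma)}\,dt\le C\sqrt{w_i}$. The geodesic flow preserves the Liouville measure. Therefore
\begin{equation}\label{eq:liouville}
\int_M\int_{|\theta|=1}\sqrt{G(x,\theta)}\,d\theta\,d\vol(x)\le C\sqrt{w_i}.
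\end{equation}

For $|h|>1$ the Lipschitz bound gives $S_\mu(h\theta\mathbf 1_i)\le2L'w_ih^2$. For $|h|\le1$ we can use $f_\mu=f^0_\mu$. Together these yield
\[
N_\mu(\theta\mathbf 1_i)^2\le G(x_i,\theta)+Cw_i .
\]
A seminorm on $\R^d$ with finite spherical mean is finite, since it is finite on a spanning set. Its maximum on the sphere is at most a dimensional constant $c_d$ times this mean, because it dominates a linear form with the same maximum. So we may take
\[
n_i:=c_d\int_{|\theta|=1}\big(G(x_i,\theta)+Cw_i\big)^{1/2}d\theta ,
\]
with $d\theta$ normalized, and \eqref{eq:liouville} bounds its conditional expectation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lp}}

By Lemma \ref{lem:atom} and the hypothesis on the weights, $\sum_in_iw_i^{-1/p}$ has finite conditional expectation given $w$. Hence
\[
\eps_n:=\sum_{i>n}n_iw_i^{-1/p}\to0\quad\text{a.s.}
\]
For $\xi\in L^p(\mu)$ we have $|\xi_i|\le w_i^{-1/p}\|\xi\|_{L^p}$, and $\sum_i\xi_i\mathbf 1_i$ converges in $L^1(\mu)$. Lemma \ref{lem:seminorm} therefore gives
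\[
N_\mu(\xi-P_n\xi)\le\sum_{i>n}n_i|\xi_i|\le\eps_n\|\xi\|_{L^p}.
\]
This is assumption (1) of Proposition \ref{prop:criterion}.

For assumption (2), fix $w$ and $(x_i)_{i>n}$. By Proposition \ref{prop:traj}(2), $F(\mu)$ is a locally semiconvex function of $(x_1,\dots,x_n)$ in every chart of $M^n$. By the classical Alexandrov theorem it has a second order expansion at almost every point. Having such an expansion is invariant under smooth changes of coordinates, so we may use exponential coordinates at the point. By Fubini's theorem, assumption (2) holds a.s.\ for every $n$.

Thus $f_\mu$ has a.s.\ a second order expansion on $L^p(\mu)$. Since $p>2$, \eqref{eq:trunc} transfers it to $\xi\mapsto F(\mu^\xi)$.

For the Dirichlet--Ferguson weights and any $\theta>0$,
\[
\E\sum_iw_i^\theta=\E[V_1^\theta]\sum_{i\ge1}\big(\E[(1-V_1)^\theta]\big)^{i-1}<\infty .
\]
So the hypothesis on the weights holds for every $p>2$. \qed

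\section{Failure of the Alexandrov property}\label{sec:failure}

It remains to prove Theorem \ref{thm:sharp}. For smooth $\varphi:M\to\R$ and $\alpha\in(0,1)$ consider
\[
F_{\varphi,\alpha}(\mu):=\max\Big\{\int\varphi\,d\sigma:0\le\sigma\le\mu,\ \sigma(M)=\alpha\Big\}.
\]
Write a Wasserstein geodesic as the family of time marginals of a law $\eta$ on geodesics $\gamma$. Along it, $F_{\varphi,\alpha}$ is the maximum of $\int\varphi(\gamma(t))\,d\eta'$ over all $0\le\eta'\le\eta$ of mass $\alpha$. Hence $F_{\varphi,\alpha}$ is semiconvex, with $L=\|\nabla\varphi\|_\infty$ and any $\lambda>\|\nabla^2\varphi\|_\infty$.

\subsection{Measures with a diffuse part}

Let $q$ be the nonincreasing quantile function of $\varphi_\#\mu$.

\begin{definition}
A level $\alpha\in(0,1)$ is \emph{good} for $(\varphi,\mu)$ if $q$ is differentiable at $\alpha$ and $q(\alpha)$ is neither an atom of $\varphi_\#\mu$ nor a critical value of $\varphi$.
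\end{definition}

\begin{lemma}\label{lem:good}
If $\alpha$ is good for $(\varphi,\mu)$, then $F=F_{\varphi,\alpha}$ is not twice differentiable at $\mu$ along $L^\infty(\mu)$.
\end{lemma}

\begin{proof}
Put $c=q(\alpha)$ and $A=\{\varphi>c\}$, so that $\mu(A)=\alpha$. The functional
\[
G(\xi):=\int_A\varphi(\exp_x\xi(x))\,d\mu(x)
\]
has a second order expansion on $L^\infty(\mu)$, by Taylor's formula.

Since $q$ is differentiable at $\alpha$, there is $\kappa>0$ such that, for all small $\delta$, we have $|q(u)-c|\le\delta$ whenever $|u-\alpha|\le2\kappa\delta$. As $c$ is not an atom, both sets $\{0<\pm(\varphi-c)\le\delta\}$ have $\mu$-mass at least $2\kappa\delta$. Choose $\delta'\in(0,\delta)$ such that both sets
\[
B_\pm:=\{\delta'<\pm(\varphi-c)\le\delta\}
\]
have mass at least $\kappa\delta$. Let $\xi_\delta=\mp4\delta\nabla\varphi/|\nabla\varphi|^2$ on $B_\pm$, and $\xi_\delta=0$ elsewhere. Since $c$ is a regular value, $\|\xi_\delta\|_\infty=O(\delta)$. For small $\delta$ we have $\varphi\circ\exp\xi_\delta\le c-2\delta$ on $B_+$ and $\varphi\circ\exp\xi_\delta\ge c+2\delta$ on $B_-$.

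Start from $\mu|_A$, remove mass $\kappa\delta$ from $B_+$, and add mass $\kappa\delta$ from $\mu|_{B_-}$. The image of this measure under $\exp\xi_\delta$ is a competitor for $F(\mu^{\xi_\delta})$. Hence
\begin{equation}\label{eq:gain}
F(\mu^{\xi_\delta})-G(\xi_\delta)\ge4\kappa\delta^2 .
\end{equation}

On the other hand, for fixed $\delta$ and small $|t|$ the map $\exp(t\xi_\delta)$ moves no point across the level $c$. So $F(\mu^{t\xi_\delta})=G(t\xi_\delta)$ for these $t$. If $F$ were twice differentiable at $\mu$ along $L^\infty(\mu)$, then the linear and the quadratic term of $\xi\mapsto F(\mu^\xi)-G(\xi)$ would both vanish at every $\xi_\delta$. The left side of \eqref{eq:gain} would then be $o(\delta^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Suppose that, with positive $\m$-probability, $\mu$ has a nonzero diffuse part $\mu_c$. Embed $M$ in some $\R^n$ and put $\varphi_\theta(x)=\theta\cdot x$.

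For $x\ne y$ we have $\varphi_\theta(x)\ne\varphi_\theta(y)$ for a.e.\ $\theta$, and $\mu_c\otimes\mu_c$ does not charge the diagonal. So $(\varphi_\theta)_\#\mu_c$ has no atoms for a.e.\ $\theta$. Also, $\varphi_\theta$ is a Morse function for a.e.\ $\theta$. By Fubini's theorem we can fix a Morse function $\varphi$ such that $\varphi_\#\mu$ has a nonzero diffuse part with positive $\m$-probability.

For such $\mu$ the good levels have positive Lebesgue measure. Indeed, $q$ pushes Lebesgue measure to $\varphi_\#\mu$, it is differentiable a.e., and $\varphi$ has finitely many critical values. By Fubini's theorem again, some $\alpha$ is good for a set of $\mu$ of positive $\m$-measure. By Lemma \ref{lem:good}, $\m$ does not have the $L^\infty$-Alexandrov property.
\end{proof}

\subsection{Measures with infinitely many atoms}

For $p=2$ even smooth linear functionals are an obstruction. This is a version of the well-known fact that Lions lifts are rarely twice Fr\'echet differentiable, see \cite{CaDe18}.

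\begin{example}\label{ex:L2}
Let $\varphi$ be a Morse function and $F(\mu)=\int\varphi\,d\mu$. Suppose that $\mu$ has infinitely many atoms $x_i$, with masses $w_i$. Then $F$ is not twice differentiable at $\mu$ along $L^2(\mu)$.

To see this, put
\[
r(x,v):=\varphi(\exp_xv)-\varphi(x)-\langle\nabla\varphi(x),v\rangle-\tfrac12\nabla^2\varphi(x)(v,v).
\]
Passing to a subsequence, let $x_i\to x$. The Taylor polynomial of $\varphi$ at $x$ is nonconstant, while $\varphi$ is bounded. So $r(x,v)\ne0$ for some $v$. Choose $v_i\in T_{x_i}M$ with $v_i\to v$.

On fields supported at $x_i$, the coefficients of any expansion of $F$ are the Taylor coefficients of $w_i\varphi$. The remainder at $\xi=v_i\mathbf 1_i$ is therefore $w_ir(x_i,v_i)$. This is not $o(\|\xi\|_{L^2}^2)$, although $\|\xi\|_{L^2}^2=w_i|v_i|^2\to0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
By part (1), $\m$-a.e.\ $\mu$ is purely atomic. By Example \ref{ex:L2}, $\m$-a.e.\ $\mu$ has finitely many atoms.
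\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:qi}
Let $\m_0$ be a probability on $\Pc(M)$ that is quasi-invariant under $T_t=T_t^\xi$ for all $t$, and let $\m\ll\m_0$. Then $\m$ is continuous along $\xi$.
\end{lemma}

\begin{proof}
Let $\phi$ be the standard normal density and $\tilde\m=\int(T_u)_\#\m_0\,\phi(u)\,du$. Then $\tilde\m$ is equivalent to $\m_0$, and
\[
\|(T_t)_\#\tilde\m-\tilde\m\|_{TV}\le\|\phi(\cdot-t)-\phi\|_{L^1}\to0 .
\]
If $g$ is continuous on the compact space $\Pc(M)$, then $g\circ T_{-t}\to g$ uniformly. Hence $(T_t)_\#(g\tilde\m)\to g\tilde\m$ in total variation. Continuous functions are dense in $L^1(\tilde\m)$, so the same holds for $g=d\m/d\tilde\m$.
\end{proof}

\begin{lemma}\label{lem:semiconcave}
The functionals $-\W_2^2(\cdot,\nu)$ are Lipschitz and satisfy \eqref{eq:convex} along every geodesic, with constants depending only on $M$. Consequently $\sup_\nu\{\psi(\nu)-\W_2^2(\cdot,\nu)\}$ is semiconvex whenever it is real-valued.
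\end{lemma}

\begin{proof}
The Lipschitz constant is at most $2\diam M$. Since $M$ is compact, there is $\lambda$ such that $-\rho^2(\gamma(\cdot),y)$ has second derivative at least $-\lambda|\dot\gamma|^2$, for all geodesics $\gamma$ and all $y$ \cite[Chapter 10]{Vi09}.

Represent a Wasserstein geodesic $(\mu_t)$ by a random geodesic $\gamma$, and fix $t$. By gluing, there is $Y\sim\nu$ such that $(\gamma(t),Y)$ is an optimal coupling. Then
\[
\W_2^2(\mu_t,\nu)\ge(1-t)\,\E\rho^2(\gamma(0),Y)+t\,\E\rho^2(\gamma(1),Y)-\tfrac\lambda2t(1-t)\W_2^2(\mu_0,\mu_1).
\]
The two expectations dominate $\W_2^2(\mu_0,\nu)$ and $\W_2^2(\mu_1,\nu)$. This proves \eqref{eq:convex}, and both properties pass to suprema.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al39} A.~D. Alexandrov. Almost everywhere existence of the second differential of a convex function and some properties of convex surfaces connected with it. \emph{Leningrad State Univ. Annals, Math. Ser.} 6:3--35, 1939.
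\bibitem{BoGo05} V.~I. Bogachev and B.~Goldys. Second derivatives of convex functions in the sense of A.~D. Aleksandrov on infinite-dimensional spaces with measure. \emph{Doklady Mathematics}, 2005.
\bibitem{BoNo94} J.~M. Borwein and D.~Noll. Second order differentiability of convex functions in Banach spaces. \emph{Trans. Amer. Math. Soc.} 342:43--81, 1994.
\bibitem{CaDe18} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.
\bibitem{CaSaSo23} G.~Cavagnari, G.~Savar\'e and G.~E. Sodini. A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces. arXiv:2305.05211.
\bibitem{De20} L.~Dello Schiavo. A Rademacher-type theorem on $L^2$-Wasserstein spaces over closed Riemannian manifolds. \emph{J. Funct. Anal.} 278, 2020.
\bibitem{De22} L.~Dello Schiavo. The Dirichlet--Ferguson diffusion on the space of probability measures over a closed Riemannian manifold. \emph{Ann. Probab.} 50:591--648, 2022.
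\bibitem{EmPa25} P.~Emami and B.~Pass. Optimal transport with optimal transport cost: the Monge--Kantorovich problem on Wasserstein spaces. \emph{Calc. Var. Partial Differential Equations} 64, 2025.
\bibitem{MaMa99} J.~Matou\v sek and E.~Matou\v skov\'a. A highly non-smooth norm on Hilbert space. \emph{Israel J. Math.} 112:1--27, 1999.
\bibitem{Pa24} G.~Parker. Some convexity criteria for differentiable functions on the 2-Wasserstein space. \emph{Bull. Lond. Math. Soc.} 56, 2024.
\bibitem{PiSa25} A.~Pinzi and G.~Savar\'e. Totally convex functions, $L^2$-optimal transport for laws of random measures, and solution to the Monge problem. Preprint, 2025.
\bibitem{vRSt09} M.-K. von Renesse and K.-T. Sturm. Entropic measure and Wasserstein diffusion. \emph{Ann. Probab.} 37:1114--1191, 2009.
\bibitem{Se94} J.~Sethuraman. A constructive definition of Dirichlet priors. \emph{Statist. Sinica} 4:639--650, 1994.
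\bibitem{Sh89} E.~T. Shavgulidze. A measure that is quasi-invariant with respect to the action of the group of diffeomorphisms of a finite-dimensional manifold. \emph{Soviet Math. Dokl.} 38, 1989.
\bibitem{Vi09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{Wa26} Z.~Wang. Second-order differentiability of convex functions in infinite dimensions. arXiv:2612.00623.
\end{thebibliography}

\end{document}
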